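# Deterministic coherence and anti-coherence resonances in two coupled Lorenz oscillators: a proof of coexistence and a solvable mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deterministic coherence and anti-coherence resonances coexist in two identical chaotic Lorenz oscillators coupled through $x$. In every asynchronous stationary state, one polynomial in the variables of an oscillator has a correlation time arbitrarily many times longer than in the free or synchronous state, and another has one arbitrarily many times shorter. This holds for all chaotic parameter values and any finite observation window. At the classical parameters and weak coupling, it applies to almost every initial condition near the uncoupled attractors. To explain which physical variable becomes more regular, we solve a pair of Lorenz-type maps with $m\gg1$ branches. Coupling of strength $K$ multiplies the correlation time of the wing variable by $2K(1-K)m$ to leading order. It divides that of the oscillating variable by a factor of order $m$ if and only if the isochrons are curved.

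## 1. Introduction

Coherence resonance is the appearance of maximally regular oscillations at an intermediate noise level [1]. It also occurs in noisy coupled Lorenz systems [2]. In deterministic coherence resonance (DCR), chaos takes the place of noise, and regularity peaks at an intermediate value of a control parameter [3,4]. Deterministic anti-coherence resonance (DACR) is the corresponding dip. It was reported for Rössler networks with a frequency mismatch [5].

Komkov, Moskalenko, Semenov and Grishin [6] observed both effects at once in two identical Lorenz oscillators, in simulations and in an electronic circuit. Between zero coupling and complete synchronization, the correlation times of $x$ and $y$ pass through a maximum, while that of $z$ passes through a minimum. They left the theoretical explanation open. We know of no later proof that the two resonances coexist, in this or any other pair of identical chaotic oscillators.

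Several related observations are known. Coupling can prolong the residence of a Lorenz oscillator on one wing, as found numerically in [7]. Phase diffusion in chaotic flows is described by approximate isochrons [8]. A perturbation can push a dissipative system off the support of its invariant measure, which matters in response theory [9].

In the present paper we establish two results. Theorem 1 concerns the equations of [6]. It shows that coexistence of DCR and DACR is forced by the loss of synchrony, and that both can be arbitrarily strong. Its observables are polynomials constructed in the proof, and we do not prove that the coordinates $x,y,z$ themselves resonate. Theorem 2 treats fixed, natural observables in a Lorenz-type map model. It gives their correlation times explicitly and identifies the mechanism of each resonance. No simulations are used.

## 2. Model and methods

We consider the system of [6],

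$$
\begin{aligned}
\dot x_{1,2}&=\sigma(y_{1,2}-x_{1,2})+K(x_{2,1}-x_{1,2}),\\
\dot y_{1,2}&=x_{1,2}(\rho-z_{1,2})-y_{1,2},\\
\dot z_{1,2}&=x_{1,2}y_{1,2}-\beta z_{1,2},
\end{aligned}\tag{1}
$$

with $\sigma,\rho,\beta>0$ and $K\ge0$. Write $u=(x,y,z)$ and $e_x=(1,0,0)$. Let $F$ and $\Phi^t$ be the vector field and flow of a free oscillator. An observable $g(u)$ is called odd or even according to its parity under the mirror symmetry $(x,y,z)\mapsto(-x,-y,z)$.

The usual Lyapunov function $\sum_i[x_i^2+y_i^2+(z_i-\sigma-\rho)^2]$ receives only the term $-2K(x_1-x_2)^2$ from the coupling. Hence all invariant probability measures lie in one ball, independent of $K$. They are carried by orbits that are bounded for all $t\in\mathbb R$ and analytic in $t$. The set $\mathcal A$ of such orbits of the free oscillator is compact and invariant. It has zero volume, because $\operatorname{div}F=-(\sigma+1+\beta)$.

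We fix a chaotic state $\nu$ of the free oscillator. This means an ergodic measure, other than an equilibrium, with a positive Lyapunov exponent. Its exponents are $\lambda_1>0$, $0$ and $\lambda_3<0$.

An invariant probability measure $\mu_K$ of (1) is called *asynchronous* if it is not concentrated on the union of the manifold $u_1=u_2$ and the set of equilibria. The hyperchaotic regimes reported in [6] are of this kind.

Let $\Psi_g$ be the autocovariance of $g(u_1(t))$ in a stationary state $\mu$. We use the correlation time of [6], with the integral taken over an arbitrary finite window $T$, as in any measurement:

$$
t_{\rm cor}(g;\mu)=\frac1{\Psi_g(0)}\int_0^T|\Psi_g(t)|\,dt,\qquad
\tilde t_g(K)=\frac{t_{\rm cor}(g;\mu_K)}{t_{\rm cor}(g;\nu)}.\tag{2}
$$

For nonconstant $g\in L^2$, the correlation time is positive, since $\Psi_g$ is continuous. It also depends continuously on $g$, since $|\Psi_g-\Psi_{g'}|\le\|g-g'\|_2(\|g\|_2+\|g'\|_2)$.

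The coupling vanishes both at $K=0$ and on the manifold $u_1=u_2$. Thus $\tilde t_g=1$ in the free state and in its synchronous copy. An intermediate value above 1 is therefore a DCR, and a value below 1 is a DACR.

We rely on three published results.

**(A) Absolute continuity [10].** Each Lyapunov regular point of $\mathcal A$ with exponents $\lambda_1,0,\lambda_3$ has a local unstable curve, tangent to the unstable direction $E^u$. Suppose a smooth surface meets the set of these points, transversally to $E^u$, in a set of positive area. Then the union of the corresponding curves has positive volume.

**(B) The classical attractor [11].** For $(\sigma,\rho,\beta)=(10,28,8/3)$ there is an attracting set $\Lambda$ that carries a chaotic physical measure. Its only equilibrium is the origin. It has a dominated splitting $E^s\oplus E^c$, where the line $E^s$ is uniformly contracted and area in the plane $E^c$ is uniformly expanded.

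**(C) An entropy inequality [12, Theorem F].** Let a $C^1$ diffeomorphism $\mathcal T$ have a compact invariant set with a dominated splitting $E\oplus E'$, where $E'$ dominates. For Lebesgue almost every point whose $\omega$-limit set lies in this set, every limit $\eta$ of its empirical measures has entropy at least $\int\log|\det D\mathcal T|_{E'}|\,d\eta$.

## 3. Results

### 3.1. Asynchronous dynamics

Let $\Gamma=\{u: x(\rho-z)=y,\ xy=\beta z\}$ be the curve on which $\dot y=\dot z=0$. Two facts hold for either oscillator along any bounded orbit of (1).

* The function $x(t)$ determines $y(t)$ and $z(t)$. Indeed, the difference of two solutions obeys $\frac12\frac d{dt}(\delta y^2+\delta z^2)=-\delta y^2-\beta\,\delta z^2$, so it vanishes if it is bounded on $\mathbb R$. In particular, constant $x$ implies that $u$ is a constant point of $\Gamma$.
* If $u(t)\in\Gamma$ on a set of times with an accumulation point, then $y$ and $z$ are constant by analyticity. The equations of $\Gamma$ then make $x$ constant too.

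The first lemma says that a nonzero coupling force keeps an oscillator off the typical states of the free one.

**Lemma 1.** *There is a mirror-symmetric Borel set $R$, disjoint from $\Gamma$ and independent of $K$, with the following properties.*

1. $\nu(R)=1$.
2. *Put $W=\mathbb R^3\setminus(R\cup\Gamma)$. For $K>0$, every asynchronous state satisfies $\mu_K\{u_1\in W\}>0$. If the state is ergodic, this probability is 1.*

*Proof.* Let $R_0$ be the set of regular points in (A) at which $F\ne0$ spans the direction with zero exponent. This set is flow invariant and mirror symmetric, and $\nu(R_0)=1$. Define

$$R=\{u\in R_0\setminus\Gamma:\ e_x\notin E^u(u)\oplus\mathbb RF(u)\}.$$

Along an orbit in $R_0$, the plane $E^u\oplus\mathbb RF$ is annihilated by a nonzero analytic solution $n(t)$ of $\dot n=-DF^{\mathsf T}n$. The plane contains $e_x$ exactly when $n_1=0$.

Suppose that $n_1\equiv0$. The first adjoint equation and the relation $n\cdot F=0$ give

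$$(\rho-z)n_2+yn_3=0,\qquad \dot y\,n_2+\dot z\,n_3=0.$$

The determinant of this system must vanish, so

$$0=y\dot y+(z-\rho)\dot z=-y^2-\beta z(z-\rho).$$

The first equality says that $y^2+(z-\rho)^2$ is constant. Together with the second, it shows that $(z-\rho)\big((1-\beta)z-\rho\big)$ is constant. This polynomial in $z$ is nonconstant for every $\beta$. So $z$ and $y$ are constant, and the orbit is an equilibrium, which is excluded.

Thus each orbit in $R_0$ lies outside $R$ only at isolated times. Invariance of $\nu$ and Fubini's theorem give $\nu(R)=1$.

Next we show that

$$\mu_K\{u_1\in R,\ x_1\ne x_2\}=0.\tag{3}$$

Otherwise, some orbit of (1) lies in this set for a set of times $\mathcal E$ of positive measure. Take a density point $t_0\in\mathcal E$. For $t\in\mathcal E$ we have $\dot u_1=F(u_1)+c(t)e_x$ with $c(t)\neq0$. Hence

$$(t,s)\mapsto\Phi^s(u_1(t))$$

parametrizes a smooth surface near $(t_0,0)$.

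For $t\in\mathcal E$ and $s=0$, the tangent plane is spanned by $F$ and $e_x$. It is transverse to $E^u$ by the definition of $R$. The flow preserves this transversality for $s\neq0$, and it preserves $R_0$. So the surface meets $R_0$ transversally in a set of positive area.

By (A), the unstable curves through this set fill a positive volume. Their points have bounded backward orbits and therefore belong to $\mathcal A$. This contradicts $\operatorname{vol}\mathcal A=0$ and proves (3).

Finally, take a bounded orbit of (1) that is neither synchronous nor an equilibrium. Then $x_1\not\equiv x_2$, by the first fact above. Also $x_1$ is nonconstant, because otherwise $u_1$, then $x_2$, and then $u_2$ would be constant. So $x_1\ne x_2$ and $u_1\notin\Gamma$, except at isolated times. By (3), almost every point of such orbits has $u_1\in W$. These orbits have positive measure in an asynchronous state, and full measure in an ergodic one. ∎

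At weak coupling, asynchrony need not be taken from simulations.

**Proposition 1.** *For the classical parameters there are $K_0>0$ and an open neighbourhood $V$ of $\Lambda\times\Lambda$ with the following property. For $0<K<K_0$ and Lebesgue almost every initial condition in $V$, every limit of the time averages along the orbit is an asynchronous state.*

*Proof.* We first check that the product of the two free flows has a dominated splitting.

Area expansion in $E^c$ and $\operatorname{div}F=-41/3$ give $\|D\Phi^t|_{E^s}\|\le Ce^{-41t/3}$. At the origin, the smaller exponent in $E^c$ is $-8/3$. For every other ergodic measure on $\Lambda$ it is $0$, because one exponent in $E^c$ vanishes and their sum is positive. The semi-uniform subadditive ergodic theorem [13] states that a bound on the exponents of all ergodic measures gives a uniform bound with any larger rate. It yields $\|(D\Phi^t|_{E^c})^{-1}\|\le Ce^{3t}$. Since $3<41/3$, the bundle $E^c\oplus E^c$ dominates $E^s\oplus E^s$ over $\Lambda\times\Lambda$.

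Choose a small trapping neighbourhood $V$ of $\Lambda\times\Lambda$. For small $K$ it remains trapping, and its maximal invariant set $\Lambda_K$ has a nearby dominated splitting. The only equilibrium in $\Lambda_K$ is the hyperbolic one at the origin, which is synchronous.

Let $j=\log|\det D\Phi^1|_{E^c}|$. Let $j_K$ be the corresponding quantity for the time-one map of (1) on its four-dimensional dominating bundle. There is $a>0$ such that every $\Phi^1$-invariant probability measure $\eta$ on $\Lambda$ satisfies

$$\int j\,d\eta\ge a,\qquad \operatorname{ent}(\eta)\le\int j\,d\eta .$$

The first inequality is area expansion. The second is Ruelle's inequality for ergodic components other than the origin, and is trivial at the origin.

For small $K$, continuity of the splitting gives $j_K(u,u)\ge2j(u)-a/2$ for all $u\in\Lambda$. Hence any invariant measure on the synchronous part of $\Lambda_K$ satisfies

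$$\int j_K\,d\eta\ge\operatorname{ent}(\eta)+a/2 .$$

By (C), for almost every initial condition no such measure is a limit of the empirical measures of the time-one map. (We may compactify the phase space outside a large ball.) Limits of continuous-time averages are averages of these limits along the flow. So they are not concentrated on $u_1=u_2$ either. ∎

### 3.2. Coexistence of coherence and anti-coherence resonances

Let $\omega$ be any probability distribution of positive coupling strengths. For example, it may be a point mass, or the uniform distribution on an interval below the synchronization threshold.

**Theorem 1.** *Let $\nu$ be a chaotic state of the free oscillator, and let $\mu_K$ be a measurable family of asynchronous states of (1), defined for $\omega$-almost every $K$. For all $T,M,\varepsilon>0$ there are an odd polynomial $P(x,y,z)$ and an even polynomial $Q(x,y,z)$ such that*

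$$\tilde t_P(K)>M\qquad\text{and}\qquad \tilde t_Q(K)<1/M\tag{4}$$

*for all $K$ outside a set of $\omega$-measure less than $\varepsilon$. The same holds with the two parities exchanged.*

*With $P$ odd and $Q$ even, $Q$ can be taken arbitrarily close to $z$ in mean square in the free state. If the $\mu_K$ are ergodic, $P$ can be taken arbitrarily close to $x$ in mean square in the coupled state $\int\mu_K\,d\omega$.*

Taking $\omega$ to be a point mass gives (4) for every individual asynchronous state. By Proposition 1, at the classical parameters this covers every statistical limit of almost every orbit in $V$, for each $0<K<K_0$.

The proof needs observables of short memory that are supported in a prescribed set.

**Lemma 2.** *Let $u(t)$ be the motion of one oscillator in a stationary state, free or coupled. Let $Y$ be a mirror-symmetric Borel set, disjoint from $\Gamma$, with $\Pr(u\in Y)>0$. Let $w$ be $1_Y$ or $\operatorname{sgn}(x)1_Y$, and let $\xi_0,\xi_1,\dots$ be independent fair signs. Then the correlation time of*

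$$g_\delta(u)=w(u)\,\xi_{\lfloor|x|/\delta\rfloor}$$

*tends to zero in probability, with respect to the signs, as $\delta\to0$.*

*Proof.* On any orbit that meets $Y$, the function $x(t)^2$ is analytic and nonconstant. It therefore takes each value only at isolated times. Write $I_k=[k\delta,(k+1)\delta)$ and put

$$d_\delta=\max_k\Pr(u\in Y,\ |x|\in I_k),\qquad 
q_\delta(t)=\Pr\big(u(0)\in Y,\ \big||x(t)|-|x(0)|\big|<\delta\big).$$

The law of $|x|$ on $Y$ has no atoms, so $d_\delta\to0$. Dominated convergence gives $\int_0^Tq_\delta\,dt\to0$.

Let $p_{kl}(t)$ be the mean of $w(u(0))w(u(t))$ restricted to the event $|x(0)|\in I_k$, $|x(t)|\in I_l$. Then

$$\langle g_\delta(u(0))g_\delta(u(t))\rangle=\sum_kp_{kk}+\sum_{k\ne l}\xi_k\xi_l\,p_{kl}.$$

The first sum has modulus at most $q_\delta(t)$. Since $|p_{kl}|\le d_\delta$ and $\sum|p_{kl}|\le1$, the second has mean square at most $2d_\delta$ over the signs. Likewise $\mathbb E_\xi\langle g_\delta\rangle^2\le d_\delta$. Consequently

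$$\mathbb E_\xi\int_0^T|\Psi_{g_\delta}|\,dt\le\int_0^Tq_\delta\,dt+T\big(\sqrt{2d_\delta}+d_\delta\big)\to0 .$$

Meanwhile $\Psi_{g_\delta}(0)=\Pr(u\in Y)-\langle g_\delta\rangle^2$ tends in probability to a positive number. ∎

*Proof of Theorem 1.* In this proof, "most $K$" means all $K$ outside a set of arbitrarily small $\omega$-measure.

Take bounded functions $g_0$ and $g_1$ of the same parity, vanishing outside $R$ and $W$ respectively. Suppose that $g_0$ has positive variance under $\nu$, and $g_1$ under $\mu_K$. Put $g=g_0+Bg_1$. Since $\nu(W)=0$, and by continuity in $L^2$,

$$t_{\rm cor}(g;\nu)=t_{\rm cor}(g_0;\nu),\qquad 
\lim_{B\to\infty}t_{\rm cor}(g;\mu_K)=t_{\rm cor}(g_1;\mu_K).\tag{5}$$

Thus the numerator and denominator in (2) can be chosen independently.

*Coherence resonance.* Take $g_1=x1_W$, cut off outside the ball containing all the states. Its variance is positive, because $W$ has positive probability and $x$ has no atoms on $W$. Hence there is $c>0$ with $t_{\rm cor}(g_1;\mu_K)>c$ for most $K$. Lemma 2, with $Y=R$, provides an odd $g_0$ with $t_{\rm cor}(g_0;\nu)<c/M$. By (5), a large $B$ gives $\tilde t_g(K)>M$ for most $K$. If the states are ergodic, then $g_0=0$ almost surely under $\mu_K$. We can then take $B=1$, so that $g=x$ in the coupled state.

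*Anti-coherence resonance.* Take $g_0=z1_R$ and put $c'=t_{\rm cor}(z;\nu)>0$. Apply Lemma 2 with $Y=W$ and $w=1_W$. The convergence holds for each $K$, and hence in probability jointly in $K$ and the signs. By Fubini's theorem, one choice of $\delta$ and of the signs gives an even $g_1$ with $t_{\rm cor}(g_1;\mu_K)<c'/M$ for most $K$. By (5), a large $B$ gives $\tilde t_g(K)<1/M$ for most $K$. Here $g=z$ in the free state.

To exchange the parities, use $x^21_W$ and $x1_R$, with the other choice of $w$ in each case.

*Passage to polynomials.* Add together $\nu$, the $u_1$-marginal of $\int\mu_K\,d\omega$, and their mirror images. The resulting measure has compact support, so polynomials converge to $g$ in its $L^2$ space. Symmetrizing gives them the parity of $g$. A subsequence converges in $L^2(\nu)$ and in $L^2(\mu_K)$ for $\omega$-almost every $K$. By continuity of (2), a sufficiently late term satisfies the same strict inequality as $g$ for most $K$. ∎

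Theorem 1 explains the coexistence. It also shows that parity alone cannot decide which variable gains coherence. That depends on the dynamical role of the variable, which we now examine.

### 3.3. Direction of the resonances in a solvable model

In Lorenz's description [14], an amplitude follows a tent-like map, and the orbit changes wing when this amplitude exceeds a threshold. We add a phase, as is customary in map models of phase-coherent chaos [15].

The state consists of an amplitude $r\in[0,1]$, a wing $s=\pm1$ and a phase $\theta\in\mathbb R$. Let $f(r)=\operatorname{dist}(mr,2\mathbb Z)$, a zigzag map with $m\geq 2$ full branches. Let $H=(1-1/m,1]$ be its last branch. The free oscillator is

$$r'=f(r),\qquad s'=s\,(1-2\cdot1_H(r)),\qquad \theta'=\theta+\Omega+\tau1_H(r).\tag{6}$$

A change of wing thus shifts the phase by a fixed $\tau\in(0,2\pi)$. The observables are $x=s$ and $z=\cos\theta$.

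The angle through which the oscillators interact is $\varphi=\theta+br^2$. The isochrons $\theta=\text{const}$ are therefore curved in the $(r,\varphi)$ plane exactly when $b\neq0$. After each free step, both $r$ and $\varphi$ are coupled linearly and diffusively:

$$\binom{r_1}{r_2}\mapsto A\binom{r_1}{r_2},\qquad
\binom{\varphi_1}{\varphi_2}\mapsto A\binom{\varphi_1}{\varphi_2},\qquad
A=\begin{pmatrix}1-K&K\\K&1-K\end{pmatrix},\quad 0\le K\le\tfrac12 .\tag{7}$$

Put $\lambda=m(1-2K)$. Then $|r_1'-r_2'|\le\lambda|r_1-r_2|$, with equality when both amplitudes are on one branch. So the amplitudes synchronize from all initial conditions for $K>K_c=\frac12(1-1/m)$, and synchrony is unstable for $K<K_c$. The set $r_1=r_2$, $\theta_1=\theta_2$ carries the free dynamics, with $s_1=\pm s_2$. At $K=1/2$ it is reached in one step.

In the stationary state, the amplitudes have their absolutely continuous invariant law. The wing of the observed oscillator and the mean phase modulo $2\pi$ are uniform and independent of the amplitudes. In this section there is no cutoff in time:

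$$t_g=\sum_{n\ge0}|\Psi_g(n)|/\Psi_g(0).$$

For $|\zeta|<1$ define $\mathcal S(\zeta)=\sum_{n\ge0}|\operatorname{Re}\zeta^n|$. The inequalities $|\cos\alpha|\ge\frac12(1+\cos2\alpha)$ and $\operatorname{Re}(1-v)^{-1}>0$ for $|v|<1$ give

$$\frac1{2(1-|\zeta|)}\le\mathcal S(\zeta)\le\frac1{1-|\zeta|}.\tag{8}$$

In the free or synchronous state, visits to $H$ are independent events of probability $1/m$. Hence

$$t_x(0)=\frac m2,\qquad t_z(0)=\mathcal S(\zeta_0),\qquad \zeta_0=e^{i\Omega}\Big(1+\frac{e^{i\tau}-1}m\Big).\tag{9}$$

Since $1-|\zeta_0|=(1-\cos\tau)/m+O(m^{-2})$, the time $t_z(0)$ is of order $m$.

**Theorem 2.** *Fix $\Omega,\tau,b$, and let $K$ range over a compact subset of $(0,1/2)$. For all large $m$, the amplitudes have a unique absolutely continuous invariant measure. It is mixing and has two positive Lyapunov exponents. The following estimates hold uniformly in $K$.*

1. *The wing variable shows DCR:*
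$$t_x(K)=K(1-K)m^2\,(1+O(1/m)),\qquad \tilde t_x(K)=2K(1-K)m\,(1+O(1/m)).$$
2. *If $b\ne0$, the oscillating variable shows DACR:*
$$t_z(K)=\mathcal S(e^{i\Omega}\gamma)+O(1/m),\qquad 
\gamma=2\int_0^1(1-v)e^{ibK(1-K)v^2}dv,\quad|\gamma|<1.$$
*In particular, $\tilde t_z(K)$ is of order $1/m$.*
3. *If $b=0$, it shows DCR instead: $\tilde t_z(K)\ge cm$ for some $c>0$.*

*Proof.* Let $U\in[0,1]^2$ be the amplitudes just before coupling, so that $r=AU$ and $U'=f(AU)$ componentwise. The Jacobian of this map has modulus $J=m\lambda$. Its least expansion is $\lambda$, so both exponents are at least $\log\lambda>0$.

Let $L$ be its transfer operator and let $\Pi g=(\int g)\cdot1$. Write $H_i=\{U:(AU)_i\in H\}$. For $1/m\le K$, each $H_i$ is a triangle of area

$$p=\frac1{2K(1-K)m^2}.$$

*Step 1: operator estimates.* We use the Banach space whose unit ball is the $L^1$-closure of the finite sums $\sum c_k1_{C_k}$, where the $C_k\subset[0,1]^2$ are convex and $\sum|c_k|\le1$. Its norm dominates the supremum norm. It is submultiplicative, because intersections of convex sets are convex. The space is dense in $L^1$. It contains every $C^1$ function of $U_1-U_2$, as an integral of indicators of half-planes.

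We claim that

$$\|L-\Pi\|\le16/\lambda,\qquad \|L1_{H_i}\|\le1/(KJ)=O(m^{-2}),\tag{10}$$

where $1_{H_i}$ acts by multiplication. By linearity and $L^1$-continuity, it suffices to test on $1_C$ with $C$ convex. We have

$$L1_C=J^{-1}\sum_D1_{f(D\cap AC)},$$

where $D$ runs over the $m^2$ grid squares that $f$ maps affinely onto $[0,1]^2$.

Squares inside or outside $AC$ contribute nothing to $(L-\Pi)1_C$. The boundary of $AC$ consists of four monotone arcs, so it crosses fewer than $8m$ squares. Each of these contributes at most $2/J$ to the norm. This proves the first bound.

On $A[0,1]^2$ we have $1-r_2\le\frac{1-K}K(1-r_1)$. So $AH_1$ meets at most $1/K$ squares in positive area, and likewise $AH_2$. This proves the second bound.

It follows that $h=\sum_{n\ge0}(L-\Pi)^n1=1+O(1/m)$ is invariant, and that

$$\Big\|L^ng-\Big(\int g\Big)h\Big\|\le3(16/\lambda)^n\|g\|$$

for large $m$. This gives existence, uniqueness and mixing, with a spectral gap that is uniform in $m$.

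*Step 2: the wing.* We have $\Psi_x(n)=\int(L-2L1_{H_1})^nh$. By (10), this operator is an $O(m^{-2})$ perturbation of $L$. Perturbation theory for a simple isolated eigenvalue [16] (compare the treatment of rare events in [17]) gives

$$\Psi_x(n)=(1+O(m^{-2}))\kappa^n+O(2^{-n}),\qquad 
\kappa=1-2\int_{H_1}h+O(m^{-4}).$$

Here $\kappa$ is real, and $\int_{H_1}h=p(1+O(1/m))$ by the uniform bound on $h-1$. Summing gives $t_x=(2p)^{-1}(1+O(1/m))$. Together with (9), this proves assertion 1.

*Step 3: the phase equation.* Let $\chi_i(n)=1_{H_i}(U(n))$. Averaging and squaring do not commute:

$$(1-K)U_1^2+KU_2^2-\big((1-K)U_1+KU_2\big)^2=K(1-K)(U_1-U_2)^2 .$$

With $G(U)=bK(1-K)(U_1-U_2)^2$, equations (6) and (7) therefore give

$$\theta(n+1)=A\big(\theta(n)+\tau\chi(n)\big)+\big(\Omega+G(U(n+1))\big)\binom11 .\tag{11}$$

The phase difference is contracted by the factor $a=1-2K$. Solving (11) in the stationary state yields

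$$\theta_1(n)-\theta_1(0)=n\Omega+\sum_{k=1}^nG(U(k))+\sum_{k<n}\big(\alpha_k\chi_1(k)+\alpha_k'\chi_2(k)\big).\tag{12}$$

For $0\le k<n$, the coefficients $\alpha_k,\alpha_k'$ equal $\frac\tau2(1\pm a^{n-k})$. For $k<0$, they equal $\pm\frac\tau2(a^{n-k}-a^{-k})$.

Let $Z(n)=\langle e^{i(\theta_1(n)-\theta_1(0))}\rangle$. Since the mean phase is uniform, $\Psi_z(n)/\Psi_z(0)=\operatorname{Re}Z(n)$.

*Step 4: curved isochrons.* We use an elementary product estimate. If $\|N^n\|\le Cq^n$ for all $n\ge0$ and $\|\Delta_k\|\le\epsilon_k$, then expanding the product gives

$$\|(N+\Delta_n)\cdots(N+\Delta_1)-N^n\|\le C\Big[\prod_k(q+C\epsilon_k)-q^n\Big].\tag{13}$$

Put $w_k=\exp(i\alpha_k1_{H_1}+i\alpha_k'1_{H_2})$. By (10), $\|Lw_k-L\|=O(m^{-2})$ for $k\ge0$, and $\|Lw_k-L\|=O(m^{-2}a^{|k|})$ for $k<0$. Apply (13) with $N=L$ and $q=1$. It shows that

$$h_l=(Lw_{-1})\cdots(Lw_{-l})h=h+O(m^{-2})$$

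uniformly in $l$ and $n$. By (12) and dominated convergence,

$$Z(n)=e^{in\Omega}\lim_{l\to\infty}\int(e^{iG}Lw_{n-1})\cdots(e^{iG}Lw_0)\,h_l .$$

Each factor equals $N+O(1/m)$, where now $N=e^{iG}\Pi$. This rank-one operator satisfies

$$N^n=\gamma^{n-1}N\quad(n\ge1),\qquad \int N^ng=\gamma^n\int g,\qquad \gamma=\int e^{iG}.$$

The variable $|U_1-U_2|$ has density $2(1-v)$ under Lebesgue measure, which gives the stated formula for $\gamma$.

For $b\ne0$, the function $G$ is continuous and nonconstant, so $|\gamma|<1$. Choose $q<1$ larger than $|\gamma|$ on the whole compact set of couplings. Then (13) gives

$$\sum_{n\ge0}\big|Z(n)-(e^{i\Omega}\gamma)^n\big|\le C\sum_{n\ge0}\big[(q+C/m)^n-q^n\big]+O(m^{-2})=O(1/m).$$

With (8) and (9), this proves assertion 2.

*Step 5: straight isochrons.* If $b=0$, then $G=0$. Since $\langle\chi_i\rangle=O(m^{-2})$, equation (12) gives $|Z(n)-e^{in\Omega}|\le C(n+1)/m^2$. Moreover,

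$$\sum_{n<n_0}|\cos n\Omega|\ge\sum_{n<n_0}\cos^2n\Omega\ge n_0/2-O(1).$$

Taking $n_0$ to be a small fixed multiple of $m^2$ gives $t_z\ge c'm^2$. By (9), this proves assertion 3. ∎

The two resonances thus have different causes.

* **DCR.** A free oscillator changes wing when its own amplitude is extreme, which has probability $1/m$. An average of two amplitudes is extreme only when both are, which has probability of order $m^{-2}$. The spectral peak at zero frequency therefore narrows.
* **DACR.** The average of two different points on a curved isochron lies off that isochron. Every step then produces the chaotic phase kick $G$. The peak at nonzero frequency broadens, from a width of order $1/m$ to one of order $1-|\gamma|$.

Synchronization removes both causes. These are the same directions of spectral change that [6] reports for $x$ and $z$.

## 4. Conclusion

We have proved that DCR and DACR coexist in the coupled Lorenz equations whenever the stationary state is asynchronous and the free oscillator is chaotic. Their strength is unbounded over polynomial observables. One pair of observables serves for all but an arbitrarily small fraction of a given coupling range. The underlying reason is that the coupling force moves an oscillator onto a set of states that has probability zero in free motion. At the classical parameters and weak coupling, the asynchrony hypothesis holds for almost every orbit near the uncoupled attractors.

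In the solvable model, the wing variable gains coherence because coupling suppresses extreme amplitudes. The oscillating variable loses coherence precisely when the isochrons are curved. In the range covered by Theorem 2, the amplitude map is uniformly expanding and its density is almost flat. Thus the on–off intermittency that accompanies the resonances in [6] is not necessary for them.

The results have limits. Theorem 1 uses a finite observation window and gives no bound on the degrees of the polynomials. The model (6)–(7) imitates Lorenz dynamics but is not derived from (1). A proof for the coordinates $x,y,z$ of (1), including the peak positions measured in [6], remains open.

## References

1. A. S. Pikovsky, J. Kurths, Phys. Rev. Lett. 78 (1997) 775.
2. Z. Liu, Y.-C. Lai, Phys. Rev. Lett. 86 (2001) 4737.
3. J. F. Martinez Avila, H. L. D. de S. Cavalcante, J. R. Rios Leite, Phys. Rev. Lett. 93 (2004) 144101.
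4. A. N. Pisarchik, R. Jaimes-Reátegui, Phys. Rev. E 92 (2015) 050901(R).
5. R. Jaimes-Reátegui et al., Chaos Solitons Fractals 152 (2021) 111424.
6. P. S. Komkov, O. I. Moskalenko, V. V. Semenov, S. V. Grishin, *Deterministic coherence and anti-coherence resonances in two coupled Lorenz oscillators: numerical study versus experiment*, arXiv:2509.11189.
7. *Transitions to the long-resident state in coupled chaotic oscillators*, arXiv:nlin/0512037.
8. J. T. C. Schwabedal, A. Pikovsky, B. Kralemann, M. Rosenblum, *Optimal phase description of chaotic oscillators*, arXiv:1110.4190.
9. M. Colangeli, L. Rondoni, A. Vulpiani, *Fluctuation-dissipation relation for chaotic non-Hamiltonian systems*, arXiv:1201.6623.
10. Ya. B. Pesin, Math. USSR-Izv. 10 (1976) 1261; C. Pugh, M. Shub, *Ergodic attractors*, Trans. Amer. Math. Soc. 312 (1989) 1.
11. W. Tucker, Found. Comput. Math. 2 (2002) 53; C. A. Morales, M. J. Pacifico, E. R. Pujals, Ann. of Math. 160 (2004) 375.
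12. S. Crovisier, D. Yang, J. Zhang, *Empirical measures of partially hyperbolic attractors*, arXiv:1811.12472. See also E. Catsigeras, M. Cerminara, H. Enrich, arXiv:1209.5784.
13. S. J. Schreiber, J. Differential Equations 148 (1998) 334.
14. E. N. Lorenz, J. Atmos. Sci. 20 (1963) 130.
15. A. Pikovsky, G. Osipov, M. Rosenblum, M. Zaks, J. Kurths, Phys. Rev. Lett. 79 (1997) 47.
16. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
17. G. Keller, C. Liverani, *Rare events, escape rates and quasistationarity: some exact formulae*, arXiv:0810.2229.
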